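# A short proof of the Garonzi–Lucchini bound for normal covering numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garonzi and Lucchini proved that a noncyclic permutation group of degree $n$ is covered by the conjugates of at most $(n+2)/2$ proper subgroups. We give a simpler proof, which also applies to quotients of permutation groups. An elementary reduction leads to a statement about subgroups normalized by automorphisms of a simple group. For $\mathrm{PSL}_d(q)$ this statement follows from linear algebra. For all other groups of Lie type it follows from a single construction.

## 1. Introduction

For a finite noncyclic group $G$, let $\gamma(G)$ be the least number of proper subgroups whose conjugates cover $G$. A *section* of a group is a quotient of one of its subgroups.

**Theorem 1.** *If $G$ is a noncyclic section of $\mathrm{Sym}(n)$, then $\gamma(G)\le (n+2)/2$.*

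For subgroups of $\mathrm{Sym}(n)$ this is the main theorem of Garonzi and Lucchini [GL, Theorem 4]. They note that $C_p\times C_p\le \mathrm{Sym}(2p)$ attains the bound. Sharper bounds are known for symmetric and alternating groups [BP, EM] and for linear groups [BM]. I know of no proof of the general bound other than that of [GL].

That proof uses induction on the degree, block systems, and the socle structure of primitive groups. It then bounds $\gamma$ for almost simple groups, family by family. This step uses Aschbacher's subgroup classes and a count of them by Kantor and Lubotzky, the class number bounds of Fulman and Guralnick, and earlier covering theorems for alternating, linear and sporadic groups. It also needs a GAP computation and separate checks of more than thirty small classical groups. Further inputs are a bound on $|\mathrm{Out}(S)|$ and the nonexistence of fixed-point-free automorphisms of nonabelian simple groups.

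**What is new.** The proof below needs none of these ingredients. It rests on the following statement, in which $m(S)$ denotes the least index of a proper subgroup of $S$.

**Theorem 2.** *Let $S$ be a finite nonabelian simple group. There are nontrivial proper subgroups $U_1,\dots,U_c$ of $S$, with $c\le m(S)/2+1$, such that every automorphism of $S$ normalizes an $S$-conjugate of some $U_j$.*

There are three simplifications.

1. Working with sections lets us pass at once to a group whose proper quotients are all cyclic. This removes the induction through intransitive, imprimitive and primitive groups.
2. For $\mathrm{PSL}_d(q)$, the algebra generated by one matrix leads to a list of at most $2d$ subgroups, whatever $q$ is.
3. For every other group of Lie type, we take the parabolic subgroups and the subgroups of prime order other than the characteristic. This list is short enough even for the smallest groups.

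The proof still uses the classification of finite simple groups. Its other inputs are standard and are stated where they are used:

- the automorphisms of alternating and linear groups;
- the Borel–Tits theorem and Steinberg's count of semisimple classes;
- the values of $m(S)$;
- the Atlas class lists for the sporadic groups and the Tits group.

The coverings in Section 2 are adapted from [GL, Lemma 6 and Proposition 8] and are proved here in full. The use of fixed elements of prime order also appears in [GL], following [DL]. The subgroups used for alternating groups are the usual ones, as in [BP].

## 2. Theorem 2 implies Theorem 1

This section is elementary. We will twice use the following observation. If $N$ is a normal subgroup of a finite group containing $x$, then

$$C_N(x)=1\quad\Longrightarrow\quad x^N=xN. \tag{1}$$

Indeed, the $|N|$ conjugates of $x$ under $N$ are then distinct, and they all lie in $xN$.

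**Lemma 3.** *Let $S$ be nonabelian simple, let $m=m(S)$, and suppose that $S^t$ is a section of $\mathrm{Sym}(n)$, where $t\ge1$. Then $n\ge m$. If $t\ge2$, then $n\ge 2m$.*

*Proof.* A proper subgroup of $S^t$ meets some simple factor in a proper subgroup of that factor, so it has index at least $m$.

Write $S^t\cong H/K$ with $H\le\mathrm{Sym}(n)$ as small as possible. If $H$ moves a point $\alpha$, then $H_\alpha K\ne H$ by minimality. So the orbit length $|H:H_\alpha|$ is a multiple of $|H:H_\alpha K|\ge m$. In particular $n\ge m$.

Suppose $n<2m$. Then $H$ has just one nontrivial orbit $\Delta$, and $H_\alpha K=H_\alpha$ for all $\alpha\in\Delta$. Hence $K=1$. The orbits on $\Delta$ of a simple factor of $H$ have a common length, which is at least $m$, so each factor is transitive on $\Delta$. Two commuting transitive groups are regular. Thus $t\ge2$ would give $|\Delta|=|S|\ge 2m$, a contradiction. ∎

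*Proof of Theorem 1.* Coverings lift from quotients, and a quotient of a section is a section. We may therefore assume that every proper quotient of $G$ is cyclic.

If $G$ is abelian, then $G\cong C_p\times C_p$ for a prime $p$. Since $p^2$ divides $n!$, we have $n\ge2p$, and so $\gamma(G)=p+1\le n/2+1$.

Now let $G$ be nonabelian. Choose a minimal normal subgroup $N$ and an element $g$ with $G=\langle g\rangle N$.

**Case 1: $N$ is abelian.** The subgroup $C_G(N)$ is proper, since $G/Z(G)$ is not cyclic. If $x\notin C_G(N)$, then $C_N(x)=C_N(\langle x\rangle N)$ is normal in $G$ and proper in $N$, so it is trivial. By (1), $x$ is conjugate to a power of $g$. Hence the conjugates of $C_G(N)$ and $\langle g\rangle$ cover $G$, and $\gamma(G)\le2\le n/2+1$.

**Case 2: $N$ is nonabelian.** Here $N=S\times S^g\times\dots\times S^{g^{t-1}}$, where $S$ is nonabelian simple and $g^t$ normalizes $S$. Take $U_1,\dots,U_c$ from Theorem 2 and put

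$$H_j=N_G\big(U_j\times U_j^{g}\times\dots\times U_j^{g^{t-1}}\big).$$

Each $H_j$ is proper, because $N$ is a minimal normal subgroup.

If $t=1$, the conjugates of the $H_j$ cover $G$ by Theorem 2. Lemma 3 then gives $\gamma(G)\le c\le n/2+1$.

Suppose $t\ge2$. Let $w$ be the number of primes dividing $|G/N|$, so that exactly $w$ maximal subgroups of $G$ contain $N$. Let $x$ lie in none of them. We claim that $x$ lies in a conjugate of some $H_j$.

Since $xN$ generates $G/N$, some generator of $\langle x\rangle$ lies in $gN$, by the Chinese remainder theorem. So we may assume $x\in gN$. Then $x^t$ normalizes $S$, and hence normalizes an $S$-conjugate $V$ of some $U_j$. It follows that $x$ normalizes

$$V\times V^x\times\dots\times V^{x^{t-1}}.$$

As $x^i\in g^iN$, the factor $V^{x^i}$ is conjugate to $U_j^{g^i}$ within $S^{g^i}$. The displayed product is therefore $N$-conjugate to the one defining $H_j$. This proves the claim, and so $\gamma(G)\le w+c$.

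It remains to count. Lemma 3 gives $n\ge2m(S)\ge10$, whence $c\le\lfloor n/4\rfloor+1$.

Each of the $w$ primes divides a cycle length of a preimage of $g$ in $\mathrm{Sym}(n)$. A positive integer is at least the sum of its distinct prime divisors, so $n$ is at least the sum of these $w$ primes. For $w\ge3$ this gives

$$n\ge 2+3+5+4(w-3)=4w-2.$$

For $w<3$ the inequality $n\ge4w-2$ follows from $n\ge10$. Therefore

$$\gamma(G)\le\left\lfloor\frac{n+2}4\right\rfloor+\left\lfloor\frac n4\right\rfloor+1=\left\lfloor\frac n2\right\rfloor+1. \qquad ∎$$

## 3. Proof of Theorem 2

Put $m=m(S)$, and regard $S$ as a normal subgroup of $\mathrm{Aut}(S)$. A *class* will mean an $S$-conjugacy class. We must list at most $m/2+1$ classes of nontrivial proper subgroups so that every $a\in\mathrm{Aut}(S)$ normalizes a member of one of them.

**Lemma 4.** *If one of the listed classes is $\mathrm{Aut}(S)$-invariant, then it suffices to check the automorphisms that fix an element of prime order.*

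*Proof.* Any other automorphism $a$ has $C_S(a)=1$. Let $U$ belong to the invariant class. Then $U^a=U^s$ for some $s\in S$, so $as^{-1}$ normalizes $U$. By (1), $a$ is $S$-conjugate to $as^{-1}$. Hence $a$ normalizes an $S$-conjugate of $U$. ∎

By the classification, the following four cases cover all $S$.

### 3.1. Alternating groups $\mathrm{Alt}(d)$ with $d\ne6$

Here $m=d$ and $\mathrm{Aut}(S)=\mathrm{Sym}(d)$. A permutation that is not a $d$-cycle preserves a $k$-subset for some $1\le k\le d/2$. The stabilizers in $S$ of these subsets form $\lfloor d/2\rfloor$ classes.

One more class handles the $d$-cycles. If $d$ is prime, take the Sylow $d$-subgroups. Otherwise fix a divisor $b$ of $d$ with $1<b<d$, and take the stabilizers of the partitions into $b$ parts of equal size. Every $d$-cycle preserves such a partition, and $S$ is transitive on these partitions.

### 3.2. $\mathrm{Alt}(6)$, the sporadic groups and the Tits group

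List all classes of subgroups of prime order. Each of these groups has a Sylow subgroup of prime order, so Lemma 4 shows that the list works. The Atlas [At] gives the following values.

| $S$ | $\mathrm{Alt}(6)$ | $M_{11}$ | $M_{12}$ | $M_{22}$ | $M_{23}$ | $M_{24}$ | all others |
|---|---|---|---|---|---|---|---|
| classes listed | 4 | 4 | 6 | 5 | 6 | 8 | $<50$ |
| $m$ | 6 | 11 | 12 | 22 | 23 | 24 | $\ge100$ |

In every column the number of classes is at most $m/2+1$.

### 3.3. The groups $\mathrm{PSL}_d(q)$

We may assume that $S$ is not alternating, and we treat $\mathrm{PSL}_3(2)$ as $\mathrm{PSL}_2(7)$. Then $m\ge6$ if $d=2$, and $m=(q^d-1)/(q-1)$ if $d\ge3$ [GMPS, Table 4]. In either case $m\ge4d-2$, so it suffices to list at most $2d$ classes.

Let $F=\mathbb F_q$ have characteristic $p$, and identify $F$ with the scalars in the matrix algebra $M=M_d(F)$. For a subset $B\subseteq M$, let $S_B$ be its setwise stabilizer under conjugation by $S$. We list the subgroups $S_B$ for the following sets $B$:

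- **(a)** $yMy$, where $y^2=0$ and $y$ has rank $k$, with $1\le k\le d/2$;
- **(b)** $\{e\}$, where $e$ is an idempotent of rank $k$, with $1\le k\le d/2$;
- **(c)** the set of projections of a direct decomposition of $F^d$ into $k$ subspaces of equal dimension, with $k\mid d$ and $k>1$;
- **(d)** an extension field of $F$ of degree $k$, with $k\mid d$ and $k>1$.

In (a), $yMy$ consists of the linear maps that vanish on $\ker y$ and have image inside $\operatorname{im}y$. So $S_B$ is the stabilizer of the flag $\operatorname{im}y\le\ker y$. Thus the listed subgroups are the familiar reducible, imprimitive and field-extension subgroups, all nontrivial and proper.

For a given type and a given $k$, the sets $B$ form one $\mathrm{GL}_d(q)$-orbit. This follows by choosing an adapted basis in (a)–(c), and from the Skolem–Noether theorem in (d). Moreover, the stabilizer of $B$ in $\mathrm{GL}_d(q)$ has elements of every nonzero determinant. In (a)–(c) it contains all invertible diagonal matrices in a suitable basis. In (d) it contains a copy of $\mathbb F_{q^d}^{\times}$, on which the determinant is the norm.

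So each orbit is a single $S$-orbit. Each type allows at most $d/2$ values of $k$, and we have listed at most $2d$ classes.

The group $\mathrm{Aut}(S)$ is generated by $\mathrm{PGL}_d(q)$, the field automorphisms and the inverse-transpose map [GLS, §2.5]. Hence each $a\in\mathrm{Aut}(S)$ is induced by $x\mapsto\theta(x)$ or by $x\mapsto\theta(x)^{-1}$, where $\theta$ is, respectively, a ring automorphism or anti-automorphism of $M$. The map $\theta$ preserves $F$ and ranks, and $(S_B)^a=S_{\theta(B)}$.

In particular, the listed classes are $\mathrm{Aut}(S)$-invariant. By Lemma 4, we may assume that $a$ fixes an element $s$ of prime order. It remains to find a listed set $B$ with $\theta(B)=B$.

Let $x\in\mathrm{SL}_d(q)$ be a preimage of $s$. Then $\theta(x)$ is a scalar multiple of $x^{\pm1}$. So $\theta$ preserves the commutative algebra $A=F[x]=F[x^{-1}]$, and $A\neq F$.

If $s$ has order $p$, choose $x$ unipotent. Then $A\cong F[T]/(T^j)$ with $j\ge2$. This algebra has a unique minimal nonzero ideal $Fy$, and $y^2=0$. So $\theta$ preserves $Fy$, and hence preserves the set $yMy$ of type (a).

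Otherwise $x$ is semisimple and $A$ is a product of fields. If $A$ is a field, it has type (d). If not, $\theta$ permutes the primitive idempotents of $A$, of which there are at least two. If it permutes them transitively, they have equal rank and form a set of type (c). Otherwise the sum over one orbit is a fixed idempotent $e\ne0,1$, and $\{e\}$ or $\{1-e\}$ has type (b).

### 3.4. All other groups of Lie type

Write $S=\mathbf G^\sigma/Z(\mathbf G^\sigma)$, where $\mathbf G$ is a simple, simply connected algebraic group of rank $\ell$ in characteristic $p$, and $\sigma$ is a Steinberg endomorphism. Let $q\ge2$ be the usual parameter, with the Suzuki and Ree groups written ${}^2B_2(q^2)$, ${}^2G_2(q^2)$ and ${}^2F_4(q^2)$. The group $G_2(2)'$ is treated as $\mathrm{PSU}_3(3)$.

Let $r\le\ell$ be the rank of the BN-pair of $S$, so that $S$ has $2^r-1$ classes of proper parabolic subgroups. We use two classical theorems.

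- **Borel–Tits** ([BT]; see [GLS, §3.1]). If $R$ is a nontrivial $p$-subgroup of $S$ with $R=O_p(N_S(R))$, then $N_S(R)$ is a proper parabolic subgroup.
- **Steinberg** ([St]; see [Ca, Theorem 3.7.6]). The group $\mathbf G^\sigma$ has exactly $q^\ell$ conjugacy classes of elements of order prime to $p$.

List the proper parabolic subgroups and the subgroups of prime order different from $p$. The Borel subgroups are the normalizers of the Sylow $p$-subgroups, so their class is $\mathrm{Aut}(S)$-invariant. By Lemma 4, we need only consider an automorphism $a$ fixing an element $s$ of prime order.

If that order is not $p$, then $a$ normalizes the listed subgroup $\langle s\rangle$. If it is $p$, choose a maximal $a$-invariant $p$-subgroup $R$ containing $s$. The group $O_p(N_S(R))$ is $a$-invariant and contains $R$, so it equals $R$. Hence $a$ normalizes the proper parabolic subgroup $N_S(R)$. So the list works.

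Elements of $S$ of order prime to $p$ lift to such elements of $\mathbf G^\sigma$. By Steinberg's theorem, the number of listed classes is therefore at most

$$b=(2^r-1)+(q^\ell-1).$$

Since $b<2q^\ell\le q^{\ell+2}/2$, we are done whenever $m\ge q^{\ell+2}$. The known values of $m$, collected in [GMPS, Table 4], give the following crude bounds. Each is at least $q^{\ell+2}$.

| $S$ | $m$ is at least |
|---|---|
| unitary, symplectic or orthogonal, with $\ell\ge4$ | $q^{2\ell-2}$ |
| $\mathrm{PSp}_6(q)$, $\Omega_7(q)$, with $q\ge3$ | $q^5$ |
| $G_2$, ${}^2B_2$, ${}^2G_2$ | $q^4$ |
| ${}^3D_4$, $F_4$, ${}^2F_4$ | $q^6$ |
| $E_6$, ${}^2E_6$, $E_7$, $E_8$ | $q^{10}$ |

As $\mathrm{PSp}_4(3)\cong\mathrm{PSU}_4(2)$, only the following groups remain. Their values of $m$ come from the same source.

| $S$ | $r$ | $b$ | $m$ |
|---|---|---|---|
| $\mathrm{PSU}_3(q)$, $q\ge3$ | 1 | $q^2$ | $q^3+1$, except $50$ for $q=5$ |
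| $\mathrm{PSU}_4(q)$ | 2 | $q^3+2$ | $(q+1)(q^3+1)$ |
| $\mathrm{PSp}_4(q)$, $q\ge4$ | 2 | $q^2+2$ | $(q+1)(q^2+1)$ |
| $\mathrm{Sp}_6(2)$ | 3 | $14$ | $28$ |

In every row $b\le m/2+1$. This proves Theorem 2, and with it Theorem 1. ∎
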